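\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{reftheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Ax}{\mathcal{H}}
\newcommand{\geo}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\act}{\curvearrowright}
\newcommand{\clball}[2]{\overline{\mathcal{B}}_{#1}(#2)}
\newcommand{\Comp}{\mathrm{Comp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Growth Tightness from a Single Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
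Arzhantseva, Cashen, and Tao proved that an action of a non-elementary
group with a strongly contracting element is growth tight if it has a
quasi-convex orbit, or if its complementary growth exponent is smaller
than its growth exponent. We give a short proof of both statements,
starting from the definitions. Inserting one element of the normal
subgroup between two group elements shows that the Poincar\'e series of
the quotient converges at the growth exponent of the group. Cutting a
geodesic once shows that this convergence persists at slightly smaller
exponents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let a group $G$ act isometrically and properly discontinuously on a
proper geodesic metric space $\X$. We call $\X$ a \emph{$G$--space}.
Fix $o\in\X$, write $|g|:=d(o,g.o)$, and define the \emph{growth
exponent} of $A\subset G$ by
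\[
\delta_A:=\limsup_{r\to\infty}\frac1r\log\#\{g\in A\mid |g|\le r\}.
\]
For a normal subgroup $\Gamma$, the exponent $\delta_{G/\Gamma}$ is
defined in the same way from the norm
$\|g\Gamma\|:=\min_{\gamma\in\Gamma}|g\gamma|$. Neither $\delta_G$ nor
$\delta_{G/\Gamma}$ depends on $o$.

\begin{definition}
The action $G\act\X$ is \emph{growth tight} if
$\delta_{G/\Gamma}<\delta_G$ whenever $\Gamma$ is an infinite normal
subgroup of $G$.
\end{definition}

The notion goes back to Grigorchuk and de la Harpe \cite{GH97}, who
considered word metrics. Growth tightness was established for hyperbolic
groups by Arzhantseva and Lysenok \cite{AL02}, for free products by
Sambusetti \cite{Sam02}, and for geometrically finite Kleinian groups
with a parabolic gap by Dal'Bo, Peign\'e, Picaud, and Sambusetti
\cite{DPPS11}. Arzhantseva, Cashen, and Tao
\cite[Theorems~6.3 and~6.4]{ACT15} proved the following two general
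theorems. The cocompact case was obtained independently by Yang
\cite{Yan14}. Here \emph{non-elementary} means not virtually cyclic, and
the other terms are recalled in Sections~\ref{sec:prelim}
and~\ref{sec:contraction}.

\begin{reftheorem}[Theorem~\ref{thm:qc}]
An action of a non-elementary group $G$ on a $G$--space is growth tight
if it has a strongly contracting element and a quasi-convex orbit.
\end{reftheorem}

\begin{reftheorem}[Theorem~\ref{thm:cge}]
An action of a non-elementary group $G$ on a $G$--space is growth tight
if it has a strongly contracting element and, for some $Q\ge0$, its
$Q$--complementary growth exponent is less than $\delta_G$.
\end{reftheorem}

These theorems apply to relatively hyperbolic groups, to CAT(0) groups
with rank~1 isometries, and to mapping class groups acting on
Teichm\"uller space \cite[Part~2]{ACT15}. Our purpose is to give them a
simpler proof. No result from the literature is used in it.

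\subsection{Earlier Proofs}
The proof in \cite{ACT15} follows a plan of Sambusetti. It constructs a
strongly contracting element in $\Gamma$ and uses it to embed a free
product set in $G$. Both steps take place in a quasi-tree of Bestvina,
Bromberg, and Fujiwara \cite{BBF15}. The proof ends with two lemmas from
\cite{DPPS11}: a variant of Fekete's Lemma, and a gap criterion for free
product sets.

The closest work to ours is Yang's \cite{Yan19}. He proves an Extension
Lemma from three independent contracting elements and a local-to-global
theorem for `admissible paths'. He then builds free semigroups to show
that the `barrier-free' elements, which include the shortest coset
representatives, have a growth gap. The analytic part again follows
\cite{DPPS11}. Ding and Yang \cite{DY24} found another proof, which also
covers confined subgroups; see also \cite{DMZ24}. They show that a
generic geodesic returns to the orbit linearly often, insert elements of
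the subgroup at arbitrary sets of return times, and use admissible paths
to tell the resulting words apart. In \cite{DY26} they prove growth
tightness for all word metrics on acylindrically hyperbolic groups, which
is a different theorem and is not addressed here.

Each of these proofs has to control products with arbitrarily many
factors. Ours considers only products of bounded length, so it needs no
local-to-global theorem and no free product set. It works with the one
given contracting element, and needs neither its elementary closure, nor
bounds on projections between axes, nor a contracting element in
$\Gamma$. A linear inequality replaces the Fekete-type lemma.

\subsection{Outline of the Proof}
Let $\Theta$ denote the Poincar\'e series, and let $\bar G\subset G$
consist of one shortest element from each coset of $\Gamma$.
\begin{enumerate}
\item Any three elements $a,c,b$ can be joined by short elements $u,v$ so
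that geodesics from $o$ to $aucvb.o$ pass near $a.o$ and $aucv.o$
(Proposition~\ref{prop:extension}).
\item Take for $c$ a fixed long element of $\Gamma$. The resulting map
$\bar G\times G\to G$ is boundedly many-to-one, because $a$ marks the
place where the geodesic stops being almost minimizing modulo $\Gamma$.
Hence $\Theta_{G/\Gamma}(s)\,\Theta_G(s)\le\mathrm{const}\cdot\Theta_G(s)$
for $s$ just above $\delta_G$. Cancelling $\Theta_G(s)$ gives
$\Theta_{G/\Gamma}(\delta_G)<\infty$ (Proposition~\ref{prop:converge}).
\item Above the complementary growth exponent, convergence of
$\Theta_{G/\Gamma}$ is an open condition (Proposition~\ref{prop:open}).
So the series converges at some $s<\delta_G$.
\end{enumerate}

The statements of these steps are close to known ones, and our
contribution is their proofs. Step~(1) is a weak form of Yang's Extension
Lemma, which for hyperbolic groups goes back to \cite[Lemma~3]{AL02}.
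That a geodesic to a shortest representative cannot contain a long
element of $\Gamma$ is the observation behind
\cite[Corollary~4.6]{Yan19}, and Yang notes in
\cite[discussion of Theorem~2.10]{Yan20} that his free semigroups give
convergence at $\delta_G$ for any proper action with a contracting
element. Step~(3) takes the place of the divergence argument of
\cite{DPPS11,ACT15} and cuts geodesics at an excursion as that argument
does. Its logic is borrowed from the finite-size criteria of percolation
theory, as in \cite{DCT16}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $G$ is non-elementary and $\X$ is a $G$--space with basepoint
$o$. The closed ball of radius $r$ about $x$ is $\clball{r}{x}$. The sets
\[
G_r:=\{g\in G\mid |g|\le r\}
\]
are finite. In particular, the distance from a point of $\X$ to a
non-empty subset of $G.o$ is attained. Geodesics $t\mapsto\geo_t$ are
parameterized by arc length, starting at $t=0$.

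\subsection{Quotients and Poincar\'e Series}
For a normal subgroup $\Gamma$, put $\bar d(x,y):=d(x,\Gamma.y)$. This is
a $G$--invariant pseudo-metric on $\X$ with $\bar d\le d$ and
$\bar d(o,g.o)=\|g\Gamma\|$. We abbreviate $\|g\Gamma\|$ to $\|g\|$. Both
$|\cdot|$ and $\|\cdot\|$ are subadditive. The \emph{Poincar\'e series}
of $A\subset G$ and of $G/\Gamma$ are
\[
\Theta_A(s):=\sum_{g\in A}\exp(-s|g|),\qquad
\Theta_{G/\Gamma}(s):=\sum_{\alpha\in G/\Gamma}\exp(-s\|\alpha\|).
\]
For $s>0$, each converges if $s$ is larger than the corresponding growth
exponent and diverges if $s$ is smaller.

\subsection{Excursions}
Fix $Q\ge0$, and let $\N$ be the closed $Q$--neighborhood of $G.o$. The
orbit $G.o$ is \emph{$Q$--quasi-convex} if any two of its points are
joined by some geodesic in $\N$. An \emph{excursion} is a non-degenerate
geodesic whose endpoints lie in $\N$ and whose interior misses $\N$.

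\begin{definition}
Let $\Comp_Q$ be the set of $g\in G$ for which there is an excursion from
$\clball{Q}{o}$ to $\clball{Q}{g.o}$. The \emph{$Q$--complementary growth
exponent} is $\delta_{\Comp_Q}$.
\end{definition}

In \cite[Definition~6.2]{ACT15} these elements are sorted by the length
of the excursion, which is within $2Q$ of $|g|$. We understand that
length to be rounded to an integer, as it is in the proof given there;
the same reading is taken in \cite{Yan19,DY24}. The two exponents then
agree, except that a finite set may be assigned $0$ or $-\infty$. This
does not affect the hypothesis $\delta_{\Comp_Q}<\delta_G$, since we will
prove $\delta_G>0$.

The next definition lets us treat both theorems at once.

\begin{definition}\label{def:control}
A set $E\subset G$ containing $1$ \emph{controls excursions} if for every
$g\in G$ there is a geodesic from $o$ to $g.o$ with the following
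property: whenever a subsegment is an excursion from $\clball{Q}{g_0.o}$
to $\clball{Q}{g_1.o}$, we have $g_0^{-1}g_1\in E$.
\end{definition}

The set $\Comp_Q\cup\{1\}$ always controls excursions. If $G.o$ is
$Q$--quasi-convex, then so does $\{1\}$.

\section{Contraction and Constriction}\label{sec:contraction}

\begin{definition}\label{def:contracting}
Let $h\in G$, $H:=\langle h\rangle$, and $\Ax:=H.o$. The element $h$ is
\emph{strongly contracting} if $i\mapsto h^i.o$ is a quasi-geodesic and
there are $C>0$ and a map $\pi\colon\X\to\Ax$ such that, for all
$x,y\in\X$:
\begin{enumerate}
\item $d(x,\pi(x))\le d(x,\Ax)+C$, and
\item if $d(x,y)\le d(x,\Ax)-C$, then $d(\pi(x),\pi(y))\le C$.
\end{enumerate}
\end{definition}

The definition in \cite{ACT15} allows $\pi$ to be coarsely defined and to
take values in any $H$--cocompact set. Such a set is at finite Hausdorff
distance from $\Ax$. Choosing one value of $\pi$ at each point and moving
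it to a closest point of $\Ax$ gives (1) and (2) with a larger $C$. For
the same reason the basepoint is immaterial.

Fix a strongly contracting element $h$ for the rest of the paper. The
only consequence of contraction that we need is the following standard
one. We include the usual argument; compare
\cite[Lemma~2.4 and Proposition~2.9]{ACT15}.

\begin{lemma}\label{lem:constrict}
There is $D>0$ with the following property. Let $g\in G$, and let $p$ and
$q$ be points of $g\Ax$ closest to $x$ and $y$, respectively. If
$d(p,q)>D$, then every geodesic from $x$ to $y$ meets $\clball{D}{p}$.
\end{lemma}

\begin{proof}
We may assume $g=1$. First suppose that a geodesic $[x,y]$ stays at
distance at least $3C$ from $\Ax$. We show that
$\Delta:=d(\pi(x),\pi(y))$ is at most $10C$. Consider the initial segment
of length $d(x,\Ax)-C$ and the terminal segment of length $d(y,\Ax)-C$.
If they cover $[x,y]$, then $\Delta\le2C$ by (2). Otherwise, by (1), the
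segment between them has length
\[
\ell=d(x,y)-d(x,\Ax)-d(y,\Ax)+2C\le\Delta+4C.
\]
Cut it into at most $\ell/(2C)+1$ pieces of length at most $2C$. Applying
(2) to these pieces and to the two end segments gives
$\Delta\le3C+\ell/2\le5C+\Delta/2$, so $\Delta\le10C$.

Consequently, if $z$ is the first point with $d(z,\Ax)\le3C$ on any
geodesic starting at $x$, then
\[
d(z,\pi(x))\le d(z,\pi(z))+d(\pi(z),\pi(x))\le4C+10C=14C.
\]
On a geodesic from $x$ to $p$ this point $z$ is within $3C$ of $p$, so
$d(p,\pi(x))\le17C$. Likewise $d(q,\pi(y))\le17C$.

Set $D:=44C$. If $d(p,q)>D$, then $d(\pi(x),\pi(y))>10C$. So every
geodesic from $x$ to $y$ comes within $3C$ of $\Ax$, and it first does so
within $14C+17C\le D$ of $p$.
\end{proof}

Put $M:=\#G_{4D}$. A closed ball of radius $2D$ in $\X$ contains $g.o$
for at most $M$ elements $g\in G$.

\section{Abundance of Orthogonal Elements}
Let $S\subset G$ consist of one shortest element from each coset $Hg$,
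with $1\in S$. For $b\in S$, the basepoint $o$ is a point of $\Ax$
closest to $b.o$, so we think of $b$ as orthogonal to $\Ax$. We show that
every element of $G$ becomes orthogonal after a bounded correction.

\begin{lemma}\label{lem:orthogonal}
There is $\rho\ge0$ such that $G=G_\rho S$.
\end{lemma}

\begin{proof}
Since $H$ has infinite index, some $G_r$ meets $M+1$ distinct cosets
$gH$. Put $L:=r+2D+1$ and $\rho:=2L+r+D$. Let $b\in G$. As $1\in S$, we
may assume $|b|>L$. Let $z$ be the point at distance $L$ from $o$ on a
geodesic $[o,b.o]$. By the choice of $M$, there is $g\in G_r$ with
$d(z,g\Ax)>2D$.

Write $b=fb_0$ with $f\in gH$ and $b_0\in S$. Then $f.o$ is a point of
$g\Ax$ closest to $b.o$. Let $p$ and $p_0$ be points of $g\Ax$ closest to
$z$ and $o$, respectively. Comparison with $g.o$ gives $d(o,p_0)\le r$
and $d(o,p)\le 2L+r$. It therefore suffices to prove $d(p,f.o)\le D$, for
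then $|f|\le\rho$.

Suppose not. By Lemma~\ref{lem:constrict}, the subsegment $[z,b.o]$ meets
$\clball{D}{p}$. Hence $d(o,p)\ge L-D>r+D$, so $d(p,p_0)>D$, and the
subsegment $[o,z]$ also meets $\clball{D}{p}$. Thus $z$ lies on a
geodesic between two points of $\clball{D}{p}$. It is within $D$ of one
of them, so $d(z,p)\le2D$, contrary to the choice of $g$.
\end{proof}

\begin{corollary}\label{cor:positive}
$\delta_G>0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:orthogonal}, $\#G_n\le\#G_\rho\cdot\#(S\cap G_{n+\rho})$.
The translates $h^i(S\cap G_{n+\rho})$, for $0\le i<m:=2\,\#G_\rho$, are
pairwise disjoint. Hence $\#G_{n+\rho+m|h|}\ge2\,\#G_n$ for all $n$.
\end{proof}

\begin{proposition}\label{prop:extension}
There is $K>0$ such that for all $a,c,b\in G$ there are $u,v\in G_K$ for
which every geodesic from $o$ to $aucvb.o$ passes within $K$ of both
$a.o$ and $aucv.o$.
\end{proposition}

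\begin{proof}
We begin with an observation. Let $b_0\in S$ and $k\in G$.
\begin{quote}
$(*)$ For all but at most $M$ integers $i$, every geodesic from $o$ to
$b_0^{-1}h^ik.o$ passes within $D$ of $b_0^{-1}.o$.
\end{quote}
Indeed, if $h^n.o$ is a point of $\Ax$ closest to $k.o$, then $h^{i+n}.o$
is one closest to $h^ik.o$, while $o$ is one closest to $b_0.o$. At most
$M$ integers $i$ satisfy $|h^{i+n}|\le D$. For the others, apply
Lemma~\ref{lem:constrict} to $b_0.o$ and $h^ik.o$, and translate by
$b_0^{-1}$.

Now write $a^{-1}=f_1b_1$ and $b=f_2b_2$ with $f_1,f_2\in G_\rho$ and
$b_1,b_2\in S$. For $0\le i,j\le2M$, consider $u:=f_1h^i$,
$v:=h^jf_2^{-1}$, and
\[
g:=aucvb=b_1^{-1}h^i\,c\,h^jb_2.
\]
By $(*)$, for each $j$, all but at most $M$ values of $i$ make every
geodesic from $o$ to $g.o$ pass within $D$ of $b_1^{-1}.o=af_1.o$. Next
apply $(*)$ to $g^{-1}=b_2^{-1}h^{-j}c^{-1}h^{-i}b_1$ and translate by
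$g$. For each $i$, all but at most $M$ values of $j$ make every geodesic
from $o$ to $g.o$ pass within $D$ of $gb_2^{-1}.o=aucvf_2.o$.

At most $2M(2M+1)$ of the $(2M+1)^2$ pairs $(i,j)$ have been excluded.
Any remaining pair proves the proposition, with $K:=\rho+D+2M|h|$.
\end{proof}

\section{A Minimal Section}
In this section no assumption is made on excursions.

\begin{proposition}\label{prop:converge}
If $\delta_G<\infty$ and $\Gamma$ is an infinite normal subgroup of $G$,
then $\Theta_{G/\Gamma}(\delta_G)<\infty$.
\end{proposition}

\begin{proof}
Let $\bar G$ consist of one shortest element from each coset of $\Gamma$.
Then $\|a\|=|a|$ for $a\in\bar G$, and $\Theta_{\bar G}=\Theta_{G/\Gamma}$.
Since $\Gamma$ is infinite, we can fix $\gamma\in\Gamma$ with
$|\gamma|>10K$. Put $L:=|\gamma|+6K$.

For each $(a,b)\in\bar G\times G$, choose $u$ and $v$ by applying
Proposition~\ref{prop:extension} to $a,\gamma,b$. Set $w:=u\gamma v$ and
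$\Phi(a,b):=awb$. The inserted element $w$ is long in $G$ and short in
$G/\Gamma$:
\[
|\gamma|-2K\le|w|\le|\gamma|+2K,\qquad \|w\|=\|uv\|\le2K.
\]

\begin{claim}
If $\Phi(a,b)=\Phi(a',b')$, then $d(a.o,a'.o)\le L$.
\end{claim}

Let $\geo$ be a geodesic from $o$ to $\Phi(a,b).o$. Choose $t$ and $t'$
so that $\geo_t$ and $\geo_{t'}$ are within $K$ of $a.o$ and $a'.o$,
respectively. By symmetry, assume $t\le t'$. Choose $\tau$ so that
$\geo_\tau$ is within $K$ of $aw.o$. Then
\[
|\gamma|-4K\le|\tau-t|\le|\gamma|+4K,\qquad
\bar d(\geo_t,\geo_\tau)\le4K.
\]
If $\tau\le t'$, then both $t$ and $\tau$ lie in $[0,t']$, and the
shortcut between $\geo_t$ and $\geo_\tau$ gives
\[
\bar d(o,\geo_{t'})\le t'-|\tau-t|+4K\le t'-|\gamma|+8K<t'-2K.
\]
This is impossible, since
$\bar d(o,\geo_{t'})\ge\|a'\|-K=|a'|-K\ge t'-2K$. Therefore
$t\le t'<\tau\le t+|\gamma|+4K$, and the claim follows.

Given the value $\Phi(a,b)$, there are thus at most $\#G_L$ possibilities
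for $a$. There are at most $\#G_L$ possibilities for $w$, and $a$ and $w$
determine $b$. So $\Phi$ is at most $(\#G_L)^2$--to--one. Since
$|\Phi(a,b)|\le|a|+L+|b|$, for every $s>\delta_G$ we have
\[
\Theta_{\bar G}(s)\,\Theta_G(s)
\le\exp(sL)\sum_{(a,b)}\exp(-s|\Phi(a,b)|)
\le\exp(sL)\,(\#G_L)^2\,\Theta_G(s).
\]
As $0<\Theta_G(s)<\infty$, we may cancel it. Letting $s$ decrease to
$\delta_G$, monotone convergence gives
$\Theta_{\bar G}(\delta_G)\le\exp(\delta_GL)\,(\#G_L)^2$.
\end{proof}

\section{Growth Gap}
The last step makes no use of the contracting element.

\begin{proposition}\label{prop:open}
Suppose that $E$ controls excursions and $\delta_E<\infty$. For every
normal subgroup $\Gamma$ of $G$, the set
\[
I:=\{s>\delta_E\mid\Theta_{G/\Gamma}(s)<\infty\}
\]
is non-empty and open.
\end{proposition}

\begin{proof}
Note that $\delta_E\ge0$, because $1\in E$. For $R>3Q$, let
$T_R\subset G/\Gamma$ be the set of cosets $k\Gamma$ such that
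\[
k\in G_{R+Q}E\qquad\text{and}\qquad\|k\|\ge\max\{R-Q,\ |k|-2Q\}.
\]
Define
\[
F_R(s):=\sum_{\beta\in T_R}\exp\bigl(-s(\|\beta\|-2Q)\bigr).
\]
If $k$ is as above and $k\in G_{R+Q}\,c$ with $c\in E$, then
$\|k\|-2Q\ge|c|-R-5Q$. Hence, for $s>\delta_E$,
\[
F_R(s)\le\#G_{R+Q}\cdot\exp(s(R+5Q))\cdot\Theta_E(s)<\infty.
\]
Each term of $F_R(s)$ decreases to $0$ as $s\to\infty$, since
$\|\beta\|\ge R-Q>2Q$. By dominated convergence, $F_R$ is continuous on
$(\delta_E,\infty)$ and tends to $0$ at infinity.

\begin{claim}
Every $\alpha\in G/\Gamma$ with $\|\alpha\|\ge R$ factors as
$\alpha=\beta\alpha'$, where $\beta\in T_R$, $\|\alpha'\|\le\|\alpha\|$,
and $\|\beta\|+\|\alpha'\|\le\|\alpha\|+2Q$.
\end{claim}

Take $g\in\alpha$ with $|g|=\|\alpha\|$, and a geodesic $\geo$ from $o$
to $g.o$ as in Definition~\ref{def:control}. Let $t_0$ be the last time
in $[0,R]$, and $t_1$ the first time in $[R,|g|]$, at which $\geo$ is in
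$\N$. Choose $g_0,g_1\in G$ with $d(g_i.o,\geo_{t_i})\le Q$, taking
$g_0=g_1$ if $t_0=t_1$. If $t_0<t_1$, then $\geo|_{[t_0,t_1]}$ is an
excursion. In both cases $g_1\in g_0E\subset G_{R+Q}E$. Put
$\beta:=g_1\Gamma$ and $\alpha':=g_1^{-1}g\Gamma$. Then
\[
\|\beta\|\le|g_1|\le t_1+Q,\qquad
\|\alpha'\|\le\|\alpha\|-t_1+Q,
\]
which gives the two inequalities of the claim. Moreover,
\[
\|\beta\|\ge\|\alpha\|-\|\alpha'\|\ge t_1-Q\ge\max\{R-Q,\ |g_1|-2Q\},
\]
so $\beta\in T_R$. This proves the claim.

For $s>\delta_E$, the claim shows that the finite sums
$P_n(s):=\sum_{\|\alpha\|\le n}\exp(-s\|\alpha\|)$ satisfy
\[
P_n(s)\le\#G_R+F_R(s)\,P_n(s).
\]
If $F_R(s)<1$, they are bounded independently of $n$, and so $s\in I$.
This is the case for all large $s$, so $I$ is non-empty.

Now let $s_0\in I$. The quantity $F_R(s_0)$ is bounded by a tail of a
convergent series:
\[
F_R(s_0)\le\exp(2Qs_0)\sum_{\|\beta\|\ge R-Q}\exp(-s_0\|\beta\|).
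\]
Fix $R$ so large that $F_R(s_0)<1$. By continuity, $F_R<1$ on a
neighborhood of $s_0$, and this neighborhood lies in $I$.
\end{proof}

\begin{theorem}\label{thm:cge}
Let $G$ be a non-elementary group, and let $\X$ be a $G$--space for which
$G$ has a strongly contracting element. If $\delta_{\Comp_Q}<\delta_G$
for some $Q\ge0$, then $G\act\X$ is growth tight.
\end{theorem}

\begin{proof}
The set $E:=\Comp_Q\cup\{1\}$ controls excursions, and
$\delta_E<\delta_G$ by the hypothesis and Corollary~\ref{cor:positive}.
Proposition~\ref{prop:open}, applied to the trivial subgroup, shows that
$\delta_G<\infty$.

Let $\Gamma$ be an infinite normal subgroup. By
Proposition~\ref{prop:converge}, $\Theta_{G/\Gamma}$ converges at
$\delta_G$. By Proposition~\ref{prop:open}, it also converges at some $s$
with $\delta_E<s<\delta_G$. Hence $\delta_{G/\Gamma}\le s<\delta_G$.
\end{proof}

\begin{theorem}\label{thm:qc}
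Let $G$ be a non-elementary group, and let $\X$ be a $G$--space for which
$G$ has a strongly contracting element. If some $G$--orbit is
quasi-convex, then $G\act\X$ is growth tight.
\end{theorem}

\begin{proof}
Choose $o$ and $Q$ so that $G.o$ is $Q$--quasi-convex, and repeat the
preceding proof with $E:=\{1\}$.
\end{proof}

\begin{remark}
Finite generation of $G$, which is assumed in \cite{ACT15}, has not been
used. Properness of $\X$ and of the action entered only through the
finiteness of the sets $G_r$.
\end{remark}

\end{document}
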